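\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The Heawood bound for non-orientable polyhedra in 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed non-orientable surface embeds in $\RR^4$ but not in $\RR^3$. How many vertices does an embedding in $\RR^4$ with flat triangles need? Heawood's inequality gives a lower bound of about $\sqrt{6h}$ for genus $h$, while the classical constructions use of the order of $h/\log h$ vertices. We prove that, in every genus, the answer is the Heawood bound or one more, and that it is the Heawood bound for infinitely many $h$. The surfaces are explicit and lie in the boundary complexes of convex 5-polytopes.
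\end{abstract}

\noindent {\small {\em MSC 2020\,:} 52B70, 57Q15, 57Q35.

\noindent {\em Keywords:} Polyhedral surfaces; Heawood bound; Minimal triangulations; Convex polytopes.}

\section{Introduction}

Simplicial complexes are assumed to be finite. The {\em link} of a vertex $v$ in a 2-dimensional complex is the graph formed by the faces $\alpha$ such that $v\notin\alpha$ and $\alpha\cup\{v\}$ is a face. A connected 2-dimensional complex triangulates a closed surface precisely when all its vertex links are cycles. A {\em realization} of a complex in $\RR^d$ is an embedding of its geometric carrier which is affine on every face.

For $h\geq 1$, let $N_h$ denote the closed non-orientable surface of genus $h$, so that $\chi(N_h)=2-h$. A triangulation of $N_h$ with $f_0$ vertices has the face vector
\begin{equation}\label{eq:f}
(f_0,f_1,f_2)=\bigl(f_0,\;3(f_0+h-2),\;2(f_0+h-2)\bigr).
\end{equation}
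The bound $f_1\leq\binom{f_0}{2}$ is therefore Heawood's inequality $(f_0-3)(f_0-4)\geq 6h$, that is,
\[
f_0\;\geq\; H(h):=\left\lceil \frac{7+\sqrt{24h+1}}{2}\right\rceil .
\]
Ringel \cite{Ri} proved that $N_h$ has a triangulation with $H(h)$ vertices unless $h$ is 2 or 3. In those two cases one more vertex is needed.

Every triangulation of $N_h$ has a realization in $\RR^5$, by general position, and none has a realization in $\RR^3$. So the geometric counterpart of Ringel's theorem concerns $\RR^4$.

\begin{problem}\label{prob}
Find the least number $\nu(h)$ of vertices in a triangulation of $N_h$ which has a realization in $\RR^4$. In particular, is $\nu(h)$ of order $\sqrt h$, and can it equal $H(h)$ for large $h$?
\end{problem}

This is the non-orientable form of the geometric construction problem discussed by Ziegler \cite{Zi}. The orientable form, in $\RR^3$, goes back to Cs\'asz\'ar \cite{Cs}. There the Heawood bound is not always attained: Schewe \cite{Sc} showed that it fails in genus 6. McMullen, Schulz and Wills \cite{MSW} realized the orientable surface of genus $g$ in $\RR^3$ with $O(g/\log g)$ vertices. Attaching one or two projective planes to their surfaces gives $\nu(h)=O(h/\log h)$, and we know of no better published estimate.

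More is known in small genus. Barnette \cite{Ba} realized every triangulation of the projective plane in $\RR^4$. Brehm and Schild \cite{BS} placed every triangulation of the projective plane or the torus in the boundary of a convex 5-polytope. Brehm and Leopold \cite{BL} found immersions in $\RR^3$ of many non-orientable triangulations with few vertices. Our main result covers every genus.

\begin{theorem}\label{theo:main}
For every $h\geq 1$ there is a convex $5$-polytope with at most $H(h)+1$ vertices whose boundary complex contains a triangulation of $N_h$. If $h=3\binom{m}{2}+1$ for some $m\geq 1$, then $H(h)$ vertices suffice.
\end{theorem}

This answers both questions in Problem \ref{prob} and determines $\nu(h)$ to within one.

\begin{corollary}\label{coro:nu}
For every $h\geq1$ we have $H(h)\leq \nu(h)\leq H(h)+1$. The lower bound is attained for infinitely many $h$, and the upper bound for $h=2,3$.
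\end{corollary}

It follows that realizability in $\RR^4$ excludes at most one face vector for each surface.

\begin{corollary}\label{coro:f}
If $f_0>H(h)$, then \eqref{eq:f} is the face vector of a triangulation of $N_h$ which has a realization in $\RR^4$.
\end{corollary}

The proof uses two classical ingredients. Triples with a prescribed sum in a cyclic group were used by Schreiber \cite{Sr} and Wilson \cite{Wi} to build Steiner triple systems, and they form the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR}. Non-negative trigonometric polynomials are the standard way to exhibit faces of cyclic polytopes, as in Gale \cite{Ga}. We show that the triples with sum $\pm1$ in $\ZZ_n$ close up to a surface once three vertices are added, and that these three vertices can be placed so that all the triangles are faces of a 5-polytope.

We do not decide between the two values in Corollary \ref{coro:nu} for general $h$, and the construction does not apply to orientable surfaces.

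\begin{question}
Is $\nu(h)=H(h)$ for all large $h$? Can the orientable surfaces be realized in $\RR^4$ within a bounded number of vertices of their Heawood bound?
\end{question}

\section{Proofs}

Fix $n\geq 3$ and put $V=\ZZ_n\cup\{z_0,z_1,z_2\}$. We call the $z_k$ the {\em apexes} and read their indices modulo 3. An integer used as a vertex stands for its residue modulo $n$. For $0\leq k\leq 3$, let $c_k$ be the integer nearest to $kn/3$. Thus
\begin{equation}\label{eq:c}
0=c_0<c_1<c_2<c_3=n \quad\mbox{and}\quad |3c_k-kn|\leq 1 .
\end{equation}
Call a 3-element subset of $V$ {\em admissible} if it is of one of the following types, where $a,b,c\in\ZZ_n$:
\begin{enumerate}
\item[(a)] $\{a,b,c\}$ with $a+b+c=\pm1$;
\item[(b)] $\{a,a+1,w\}$ with $w\in V$;
\item[(c)] $\{a,b,z_k\}$, where $0\leq k\leq 2$ and $-(a+b)$ is the residue of an integer in $[c_k,c_{k+1}]$;
\item[(d)] a set containing at least two apexes.
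\end{enumerate}

\begin{lemma}\label{lem:poly}
There is a convex $5$-polytope, with vertices labelled by $V$, in which every admissible set is the vertex set of a $2$-face.
\end{lemma}

\begin{proof}
Put $\omega=2\pi/n$ and $\varphi_k=(2k+1)\pi/3$. For $\varepsilon\geq 0$, place $a\in\ZZ_n$ and $z_k$ at the points
\begin{align*}
p_a&=(\cos\omega a,\ \sin\omega a,\ \cos 2\omega a,\ \sin 2\omega a,\ \varepsilon\cos 3\omega a),\\
q_k&=(0,\ 0,\ -\cos\varphi_k,\ \sin\varphi_k,\ -1).
\end{align*}
For $\varepsilon=0$, any three of the $p_a$ together with $q_0,q_1,q_2$ are affinely independent. So the same holds for small $\varepsilon$. Say that a set $T\subset V$ is {\em exposed} if some affine function vanishes at the points of $T$ and is positive at the other points. There are finitely many admissible sets, and they cover $V$. Hence it suffices to show that each of them is exposed for all small $\varepsilon>0$.

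By a {\em factor with centre} $\alpha\in\RR$ we mean a function $A-\cos\omega(t-\alpha)$ which is non-negative for all $t\in\ZZ_n$. Taking $A=2$ or $A=\max_{t\in\ZZ}\cos\omega(t-\alpha)$, we obtain factors whose zero set in $\ZZ_n$ is
\begin{itemize}
\item empty, with any centre;
\item $\{a\}$, with any centre $\alpha$ such that $|\alpha-a|<\frac12$;
\item $\{a,a+1\}$, with centre $a+\frac12$.
\end{itemize}

First let $T\subseteq\ZZ_n$ be admissible. Then $T$ is the zero set of a product of three factors whose centres add up to a multiple of $n$. Indeed, in type (a) we take the centres $a\mp\frac13$, $b\mp\frac13$, $c\mp\frac13$. In type (b) one of the three factors has no zeros, so its centre is free. The product is $-\frac14\cos3\omega t$ plus a trigonometric polynomial of degree at most 2 in $\omega t$. Its value at $a$ is therefore $F(p_a)$, where
\[
F(x)=F_0(x_1,\dots,x_4)-\frac{x_5}{4\varepsilon}
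\]
and the affine function $F_0$ does not depend on $\varepsilon$. For small $\varepsilon>0$, $F$ is positive at the three $q_k$. So $T$ is exposed.

Now let $T$ be an admissible set containing an apex. An affinely independent exposed set stays exposed under a small perturbation of the points, so we may take $\varepsilon=0$. The function $x_5+1$ exposes $\{z_0,z_1,z_2\}$. In the other cases, $T\cap\ZZ_n$ is the zero set of a product of two factors, with centres $\alpha$ and $\beta$, say. Put $s=-(\alpha+\beta)$. The term of degree 2 in the product is $\frac12\cos(2\omega t+\omega s)$. So the corresponding affine function $F_0(x_1,\dots,x_4)$ satisfies
\[
F_0(q_k)=C-\tfrac12\cos(\omega s-\varphi_k),
\]
with $C$ independent of $k$. Reading $s$ modulo $n$, the least of these three values is taken at $q_k$ alone if $kn/3<s<(k+1)n/3$. It is taken at exactly $q_{k-1}$ and $q_k$ if $s=kn/3$.

In types (b) and (d), one factor has no zeros, so $s$ is arbitrary. In type (c), $s$ can be any number at distance less than 1 from $-(a+b)$. By \eqref{eq:c}, it can then be chosen strictly between $kn/3$ and $(k+1)n/3$. Thus in every case we can arrange that the least value $\mu$ is taken at exactly the apexes in $T$. Since $x_5$ is $0$ at each $p_a$ and $-1$ at each $q_k$, the function $F_0+\mu x_5$ exposes $T$.
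\end{proof}

It remains to build surfaces from admissible triangles. Put $y_x=-2x-1$ and consider the sequence
\[
0,\ y_0,\ 1,\ y_1,\ 2,\ \dots,\ n-1,\ y_{n-1},\ n
\]
in $\ZZ_n$. Delete every term $y_x$ which equals $x$ or $x+1$. The result is a closed walk $W$ in the complete graph on $\ZZ_n$. A term is deleted when $3x\equiv-1$ or $-2 \pmod n$. So $W$ has length $2n$ if $3\mid n$, and length $2n-2$ otherwise.

For $0\leq k\leq2$, let $P_k$ be the part of $W$ from the term $c_k$ to the term $c_{k+1}$. Its edges are those pairs $\{x,y_x\}$ and $\{y_x,x+1\}$, with $c_k\leq x<c_{k+1}$, which have two distinct members.

\begin{lemma}\label{lem:path}
No vertex occurs twice in $P_k$.
\end{lemma}

\begin{proof}
For $c_k\leq x<c_{k+1}$, represent $y_x$ by the integer $(k+1)n-2x-1$. These integers decrease strictly with $x$, and by \eqref{eq:c} they lie in $[c_{k+1},c_k+n]$. The value $c_{k+1}$ can occur only for $x=c_{k+1}-1$, and the value $c_k+n$ only for $x=c_k$. In either case $y_x$ has been deleted. So the terms of $P_k$ are represented by distinct integers in $[c_k,c_k+n-1]$.
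\end{proof}

Let $S_n$ be the complex on $V$ generated by the following triangles:
\begin{itemize}
\item the 3-element sets $\{a,b,c\}\subseteq\ZZ_n$ with $a+b+c=\pm1$;
\item the sets $e\cup\{z_k\}$, where $e$ is an edge of $P_k$ and $0\leq k\leq 2$;
\item the sets $\{c_k,z_{k-1},z_k\}$ for $0\leq k\leq 2$, and $\{z_0,z_1,z_2\}$.
\end{itemize}
All of them are admissible, because $-(x+y_x)=x+1$ and $-(y_x+x+1)=x$. The path $P_0$ begins with $0,-1,1$, and $P_2$ ends with $-1,1,0$. Hence $S_n$ contains the 5-vertex M\"obius band $\mathcal{M}$ with triangles
\[
\{0,z_0,-1\},\quad \{z_0,-1,1\},\quad \{-1,1,z_2\},\quad \{1,z_2,0\},\quad \{z_2,0,z_0\}.
\]
Put
\[
h_n=\left\lceil\frac{(n-1)(n-2)}{6}\right\rceil .
\]

\begin{lemma}\label{lem:surf}
The complex $S_n$ triangulates $N_{h_n}$.
\end{lemma}

\begin{proof}
The link of $z_k$ is the cycle formed by $P_k$ and the path $c_{k+1},z_{k+1},z_{k-1},c_k$.

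Let $v\in\ZZ_n$. Define a graph $\Gamma_v$ on $\ZZ_n$ with two kinds of edges: the pairs $\{a,b\}$ with $a\neq b$ and $a+b=-v\pm1$, and the pairs $\{x,x+1\}$ with $y_x=v$. The edges of the first kind are the non-trivial orbits of the two reflections $t\mapsto -v\pm1-t$. We have $y_x=v$ if and only if $x$ is fixed by $t\mapsto-v-1-t$, and also if and only if $x+1$ is fixed by $t\mapsto-v+1-t$. Hence every vertex of $\Gamma_v$ has degree 2.

Each component of $\Gamma_v$ is invariant under both reflections, and so under $t\mapsto t+2$. Thus $\Gamma_v$ is connected if $n$ is odd. If $n$ is even, then the two parity classes are joined by an edge of the first kind when $v$ is even, and by an edge of the second kind when $v$ is odd. So $\Gamma_v$ is always a cycle.

The edges of the first kind which avoid $v$ correspond to the triangles of $S_n$ at $v$ which contain no apex. The edges of the second kind which avoid $v$ correspond to the passages $x,y_x,x+1$ of $W$ through $v$. The walk $W$ has just one other passage through $v$. It arrives from $y_{v-1}$ (from $v-1$ if $y_{v-1}=v$) and leaves for $y_v$ (for $v+1$ if $y_v=v$). These are the two neighbours of $v$ in $\Gamma_v$.

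A passage $a,v,b$ of $W$ contributes to the link of $v$ a path $a,z_k,b$ or $a,z_{k-1},z_k,b$. By Lemma \ref{lem:path}, no apex occurs twice in these paths. So the link of $v$ is obtained from $\Gamma_v$ by subdividing some edges with apexes and replacing $v$ with one apex or two consecutive apexes. Hence it is a cycle.

Thus $S_n$ is a connected closed surface, and it is non-orientable because it contains $\mathcal{M}$. Any two elements of $\ZZ_n$ form an edge. If $W$ has length $\ell$, then $\ell+3$ edges join $\ZZ_n$ to the apexes. So $f_1=\binom n2+\ell+6$, and by \eqref{eq:f} the genus is $f_1/3-n-1$. This equals $((n-1)(n-2)+4)/6$ if $3\mid n$, and $(n-1)(n-2)/6$ otherwise. In both cases it is $h_n$.
\end{proof}

To reach the genera between $h_{n-1}$ and $h_n$, we need one more fact about the links. For integers $a<b<a+n$, we also write $[a,b]$ for the subset $\{a,a+1,\dots,b\}$ of $\ZZ_n$.

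\begin{lemma}\label{lem:int}
Let $v\in\ZZ_n\setminus[a,b]$ and $a+b=-v$. Then the link of $v$ in $S_n$ contains a path from $a$ to $b$ whose vertices, apart from apexes, are the elements of $[a,b]$.
\end{lemma}

\begin{proof}
The map $\rho(t)=-v-t$ reverses the interval $[a,b]$. Every edge of $\Gamma_v$ at a vertex $t$ leads to $\rho(t)$ or $\rho(t)\pm1$. So the only edges which leave the interval are $\{a,b+1\}$ and $\{b,a-1\}$. Since $\Gamma_v$ is a cycle, the interval spans a path from $a$ to $b$ in $\Gamma_v$. This path avoids $v$, so a subdivision of it by apexes lies in the link of $v$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $n\geq4$ and $h_{n-1}<h\leq h_n$, then $N_h$ has a triangulation on $V$ all of whose triangles are admissible.
\end{lemma}

\begin{proof}
Put $r=h_n-h$. For $n=3m$, $3m+1$ and $3m+2$, the difference $h_n-h_{n-1}$ is $m$, $m-1$ and $m$, respectively. In each case there are at least $h_n-h_{n-1}-1\geq r$ integers $x$ with
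\[
n+3\leq 3x\leq 2n-3 .
\]
Choose a set $X$ of $\lfloor r/2\rfloor$ such integers, no two of them consecutive.

\smallskip
{\em Lowering the genus by two.} Let $x\in X$, and put $u=2n-2x$ and $z=z_1$. Then $c_1<x<c_2$ and $x+3\leq u\leq x+n-3$. So $P_1$ contains the path
\[
x-1,\ u+1,\ x,\ u-1,\ x+1 .
\]
By the proof of Lemma \ref{lem:path}, the integers $u-1,u,u+1$ lie strictly between $c_2$ and $c_1+n$. The terms of $P_1$ in this range are odd, so $u$ is not on $P_1$. The {\em move at $x$} deletes the eight triangles
\begin{gather*}
\{z,x-1,u+1\},\quad \{z,x,u+1\},\quad \{z,x,u-1\},\quad \{z,x+1,u-1\},\\
\{x-1,x,u\},\quad \{x,x+1,u\},\quad \{x-1,x+1,u-1\},\quad \{x-1,x+1,u+1\}
\end{gather*}
and inserts the four triangles
\[
\{z,x-1,u\},\quad \{z,x+1,u\},\quad \{x-1,x,u-1\},\quad \{x,x+1,u+1\}.
\]
The new triangles are admissible, of types (c) and (b), and none of them belongs to $S_n$.

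Apply Lemma \ref{lem:int} to the vertices $x$, $x-1$ and $x+1$, with the intervals $[x+1,u-1]$, $[x+1,u]$ and $[u,x+n-1]$, respectively. In the link of $x$ we get a path $Q$ from $u-1$ to $x+1$. The two triangles on the edge $\{x-1,x+1\}$ have third vertices $u\pm1$. So the path in the link of $x-1$ consists of $x+1$ followed by a path $Q'$ from $u-1$ to $u$. Likewise, the path in the link of $x+1$ consists of $x-1$ followed by a path $Q''$ from $u+1$ to $u$. Writing a bar for the reverse of a path, the move changes the links as follows.
\[
\begin{array}{c|l|l}
\mbox{vertex} & \mbox{old path in its link} & \mbox{new path}\\ \hline
z & x-1,\ u+1,\ x,\ u-1,\ x+1 & x-1,\ u,\ x+1\\
u & x-1,\ x,\ x+1 & x-1,\ z,\ x+1\\
u+1 & x,\ z,\ x-1,\ x+1 & x,\ x+1\\
u-1 & x,\ z,\ x+1,\ x-1 & x,\ x-1\\
x & u+1,\ z,\ Q,\ u,\ x-1 & u+1,\ \overline{Q},\ x-1\\
x-1 & z,\ u+1,\ x+1,\ Q',\ x & z,\ \overline{Q'},\ x\\
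x+1 & z,\ u-1,\ x-1,\ Q'',\ x & z,\ \overline{Q''},\ x
\end{array}
\]
In each row the two paths have the same ends. The only new edge of the complex is $\{z,u\}$. So all links remain cycles.

The moves at the various $x\in X$ can be made together. Indeed, their sets $\{u-1,u,u+1\}$ are pairwise disjoint and avoid $[c_1,c_2]$. So two moves affect the same link only at $z$, or at $x+1$ when $x,x+2\in X$. In the link of $z$, the old paths have disjoint interiors and the new vertices $u$ are distinct. In the link of $x+1$, the vertices of the two old paths, apart from apexes, lie in the disjoint intervals $[u-1,x+n]$ and $[x+2,u-3]$. So these paths meet only in their common end $z$.

The complex stays connected, since the four new triangles of a move connect its seven vertices. Each move keeps $f_0$ and lowers $f_2$ by 4, so it raises $\chi=f_0-f_2/2$ by 2. No move deletes a triangle of $\mathcal{M}$. This proves the lemma when $r$ is even.

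\smallskip
{\em Lowering the genus by one.} If $r$ is odd, we also replace $\mathcal{M}$ by the disc with triangles
\[
\{0,-1,z_2\},\quad \{0,z_2,z_0\},\quad \{0,z_0,1\}.
\]
These are admissible. The disc has the same boundary as $\mathcal{M}$, and its two interior edges were interior edges of $\mathcal{M}$. We therefore obtain a triangulated connected closed surface with Euler characteristic $2-h$.

It remains to see that this surface is non-orientable. Since $r\geq1$, we have $n=6$ or $n\geq8$. If $n$ is 6 or 9, then $h$ is 3 or 9, and the Euler characteristic is odd. In all other cases $c_1\geq3$, and $0,2,4,-3,-5$ are distinct in $\ZZ_n$. Then the triangles
\[
\{0,2,-3\},\ \{0,4,-3\},\ \{0,4,-5\},\ \{2,4,-5\},\ \{2,-5,z_0\},\ \{2,-3,z_0\}
\]
belong to $S_n$ and form a M\"obius band with boundary cycle $0,2,4,-3,z_0,-5$. None of them lies in $\mathcal{M}$.

Nor is any of them deleted by a move. For if $X\neq\emptyset$, then $r\geq3$ and so $n\geq12$. A triangle deleted by a move either contains $z_1$, or has two vertices in $[n/3,2n/3]$ which differ by at most 2. Among $0,2,4,n-5,n-3$, only $4$ and $n-5$ can lie in that range, and they differ by at least 3. So the band survives, and the surface is $N_h$.
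\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:main}$]
Let $n\geq3$ be the least integer with $h_n\geq h$. By Heawood's inequality for $H(h)$, we have $h_{H(h)-2}\geq h$. Hence $n+3\leq H(h)+1$. If $n=3$, then $h=1$ and we take the triangulation $S_3$. Otherwise we take the triangulation given by Lemma \ref{lem:lower}. All its triangles are admissible, so it is a subcomplex of the boundary of the polytope in Lemma \ref{lem:poly}, which has $n+3$ vertices.

If $h=3\binom m2+1$, then $h=h_{3m}$ and we take $S_{3m}$. Since $(3m-1)(3m-2)=6h-4<6h$, we have $H(h)\geq 3m+3$. So this triangulation has exactly $H(h)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro:nu}$]
A Schlegel diagram of a convex 5-polytope is a realization of its 3-skeleton by convex polytopes in $\RR^4$ \cite[Lecture 5]{Zi2}. So Theorem \ref{theo:main} gives $\nu(h)\leq H(h)+1$ for all $h$, and $\nu(h)\leq H(h)$ for $h=3\binom m2+1$. The lower bound is Heawood's inequality. For $h=2,3$ there is no triangulation with $H(h)$ vertices \cite{Ri}.
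\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro:f}$]
Start with a realization with $\nu(h)\leq f_0$ vertices. Subdividing a triangle at its barycentre gives a realization with one more vertex. Repeat this $f_0-\nu(h)$ times.
\end{proof}

\end{document}
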